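\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title[Upper tails in random geometric graphs]{Upper tails of subgraph counts in high-dimensional random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ random points on the unit sphere in $\R^d$ and join nearby pairs, so that each pair is an edge with probability $p\to0$. How unlikely is it that this graph has a constant factor more copies of a fixed graph $H$ than expected?

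We find the first order asymptotics of the log-probability for every connected $H$, provided that $p$ is at least a small negative power of $\min\{n,d\}$. If $H$ has maximum degree $\Delta\ge2$, the rate is the Erd\H{o}s--R\'enyi rate when $d\gg n^2p^\Delta\log(1/p)$. It is an explicit multiple of $n\sqrt{dp^\Delta\log(1/p)}$ when $d\ll n^2p^\Delta\log(1/p)$, and a single formula covers both regimes and the window between them. The number of edges behaves differently: its rate has a transition at $d\asymp n^2p/\log(1/p)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upper tails in Erd\H{o}s--R\'enyi graphs}

Write $X_H$ for the number of copies of a fixed graph $H$ in a random graph. Estimating $\PP(X_H\ge(1+\delta)\E X_H)$ for fixed $\delta>0$ is known as the upper tail problem \cite{JR02}. For the sparse Erd\H{o}s--R\'enyi graph $G_{n,p}$, the exponential rate was found by carrying out two tasks:
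\begin{enumerate}
\item[(1)] showing that the rate is the value of an entropy minimization problem;
\item[(2)] computing that value.
\end{enumerate}
The first task was done for constant $p$ by Chatterjee and Varadhan \cite{CV11}, and for polynomially small $p$ by Chatterjee and Dembo \cite{CD16}. The range of $p$ has since been widened many times \cite{Eld18,CD20,Aug20,HMS22,BB23,CHMS26}. The second task was done for cliques by Lubetzky and Zhao \cite{LZ17}, and for all graphs by Bhattacharya, Ganguly, Lubetzky, and Zhao \cite{BGLZ17}.

Throughout, $H$ is connected and has $v$ vertices, $e(H)\ge1$ edges, and maximum degree $\Delta$. Let $P_H(x)=\sum_Sx^{|S|}$, where $S$ runs over the independent sets of $H$ (including the empty set) that consist of vertices of degree $\Delta$. Define $\theta>0$ by $P_H(\theta)=1+\delta$.

\begin{theorem}[\cite{CD16,BGLZ17}]\label{thm:ER}
Fix a connected graph $H$ with $\Delta\ge2$, and fix $\delta>0$. There is $c>0$ such that, in $G_{n,p}$ with $n^{-c}\le p\ll1$,
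\[
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim n^2p^\Delta\log(1/p)\cdot
\begin{cases}\min\{\frac12\delta^{2/v},\theta\}&\text{if $H$ is regular,}\\ \theta&\text{otherwise.}\end{cases}
\]
\end{theorem}

The two constants are the prices of a clique on $\delta^{1/v}np^{\Delta/2}$ vertices and of a \emph{hub}, which is a set of $\theta np^\Delta$ vertices joined to all the others.

\subsection{Random geometric graphs}

Let $x_1,\dots,x_n$ be independent uniform points on the unit sphere in $\R^d$. The \emph{random geometric graph} $G_{n,p,d}$ has vertex set $[n]$, and $ij$ is an edge when $\sqrt d\langle x_i,x_j\rangle\ge\alpha$. The threshold $\alpha=\alpha(p,d)$ is chosen so that this has probability $p$. The high-dimensional model was studied by Devroye, Gy\"orgy, Lugosi, and Udina \cite{DGLU11}. Much of the later work asks when it can be told apart from $G_{n,p}$. The threshold is $d\asymp n^3$ for constant $p$ \cite{BDER16}, and $d\asymp(np\log(1/p))^3$ for a wide range of $p\to0$ \cite{DMSWX26}.

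Large deviations are much less understood. As Chatterjee and Harel \cite{CH20} point out, the theory behind Theorem~\ref{thm:ER} is built for independent edges and does not apply to geometric graphs. They found the upper tail rate of the number of edges for Poisson points on a torus of fixed dimension. In high dimensions, the closest result is due to Deka, Luo, and Wu \cite{DLW25}. They showed that for constant $p\le1/2$, the upper tail rate of the number of edges has order $\min\{n^2,n\sqrt d\}$. To our knowledge, in the sparse high-dimensional model not even the order of the rate was known for triangles.

We solve the upper tail problem in $G_{n,p,d}$ for every connected $H$, under the assumption
\begin{equation}\label{eq:range}
p\to0\qquad\text{and}\qquad p\ge\min\{n,d\}^{-1/(100e(H))}.
\end{equation}
Thus $d$ may be an arbitrarily small power of $n$, and there is no upper bound on $d$. For $x\ge0$ put
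\begin{equation}\label{eq:psi}
\psi_1(x)=\tfrac12\bigl(x-\log(1+x)\bigr),\qquad
\psi_2(x)=w-\tfrac12\log(1+w),\quad\text{where $w\ge0$ and $w(1+w)=x^2$.}
\end{equation}

\begin{theorem}\label{thm:main}
Fix a connected graph $H$ with $\Delta\ge2$, and fix $\delta>0$. Assume \eqref{eq:range}, and let $\tau=\sqrt{2n^2p^\Delta\log(1/p)/d}$. Then in $G_{n,p,d}$,
\begin{equation}\label{eq:main}
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim
\begin{cases}d\min\{\psi_1(\delta^{1/v}\tau),\ \psi_2(\sqrt\theta\,\tau)\}&\text{if $H$ is regular,}\\ d\,\psi_2(\sqrt\theta\,\tau)&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

We have $\psi_1(x)\sim x^2/4$ and $\psi_2(x)\sim x^2/2$ as $x\to0$. As $x\to\infty$ we have $\psi_1(x)\sim x/2$ and $\psi_2(x)\sim x$. This gives the two limiting regimes.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(a)] If $d\gg n^2p^\Delta\log(1/p)$, then the rate is the one in Theorem~\ref{thm:ER}.
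\item[(b)] If $d\ll n^2p^\Delta\log(1/p)$, then
\[
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim n\sqrt{\tfrac12dp^\Delta\log(1/p)}\cdot
\begin{cases}\min\{\delta^{1/v},2\sqrt\theta\}&\text{if $H$ is regular,}\\ 2\sqrt\theta&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{corollary}

So the upper tail loses sight of the geometry well before the two models become indistinguishable. The geometry also changes which structure is cheapest. For triangles, $\theta=\delta/3$. The hub beats the clique for $\delta<27/8$ in regime (a), but only for $\delta<27/64$ in regime (b).

For the number of edges, a clique competes instead with a uniform increase of the density. Let
\[
h(x)=(1+x)\log(1+x)-x,\qquad f_\sigma(\delta)=\min_{0\le x\le\delta}\bigl\{h(x)+\sigma\sqrt{\delta-x}\bigr\}.
\]

\begin{theorem}\label{thm:edges}
Let $H=K_2$ and fix $\delta>0$. Assume \eqref{eq:range}, and let $\sigma=\sqrt{2d\log(1/p)/(n^2p)}$. Then in $G_{n,p,d}$,
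\begin{equation}\label{eq:edges}
-\log\PP(X_H\ge(1+\delta)\E X_H)\sim\tfrac12n^2p\,f_\sigma(\delta).
\end{equation}
\end{theorem}

When $\sigma\to0$, this rate is asymptotic to $n\sqrt{\frac12\delta dp\log(1/p)}$. It equals the binomial rate $\frac12n^2p\,h(\delta)$ exactly when $\sigma$ is at least the finite constant $\sup_{0\le x<\delta}(h(\delta)-h(x))/\sqrt{\delta-x}$.

Both tasks take a new form in this model. The variational problem has a second unknown, the mean of the Gram matrix, which is charged a log-determinant. To derive it we use the explicit density of the Gram matrix, as in the comparisons of Wishart and Gaussian matrices in \cite{BDER16,JL15}. We combine this with covering by low-rank matrices, as in Cook--Dembo \cite{CD20} and Augeri \cite{Aug20}. The density exists only when $d\ge n$, and a sampling argument transfers the result to smaller $d$.

To solve the problem, we locate two vertex-disjoint parts of the weighted graph that account for the excess copies of $H$, and we use them as a dual certificate for the log-determinant. The two parts are found with the adaptive degree threshold of \cite{BGLZ17}, together with a second threshold at a far smaller scale, a device of Liu and Zhao \cite{LZ21}. We also control edges through the product of the degrees of their ends, as in \cite{HMS22,BB23}.

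\subsection{Paper organization}

Section~\ref{sec:var} sets up the variational problem and deduces from it the upper bounds on the tail probabilities. Section~\ref{sec:plant} gives the matching constructions. The variational problem is solved for $\Delta\ge2$ in Section~\ref{sec:solve} and for edges in Section~\ref{sec:edge}, which ends with some open cases. Appendix~\ref{app} contains the reduction to the variational problem.

\section{The variational problem}\label{sec:var}

\subsection{Notation}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ depends only on $H$ and $\delta$. The symbols $\asymp$, $\ll$ and $\sim$ have their usual meanings. The letter $\eps$ denotes a small constant, which is sent to zero after $n\to\infty$; terms written $o(1)$ may depend on it.

Let $N=\binom n2$. Integrals over $[n]^k$ are averages. For a symmetric $n\times n$ matrix $Q$, put
\[
t(H,Q)=\int\prod_{uu'\in E(H)}Q(y_u,y_{u'})\,\mathrm dy.
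\]
For a graph $G$, let $Z_H=Z_H(G)$ be the proportion of injective maps $V(H)\to V(G)$ that send edges to edges. It is a fixed multiple of $X_H$, and $t(H,A)\ge(1-O(1/n))Z_H$ for the adjacency matrix $A$ of $G$.

The standard Gaussian tail is $\tail$, and relative entropy is $D(\cdot\|\cdot)$. We let $I_p(q)$ be the relative entropy of Bernoulli$(q)$ with respect to Bernoulli$(p)$. The trace inner product of matrices is $\langle\cdot,\cdot\rangle$.

We write $R=R(n,\delta)$ for the right side of \eqref{eq:main} if $\Delta\ge2$, and of \eqref{eq:edges} if $H=K_2$. We extend $\psi_1$ to $(-1,\infty)$ by the formula in \eqref{eq:psi}.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] For $x\ge0$,
\[
\psi_1(x)=\max_{0\le s<1}\tfrac12\bigl(sx+s+\log(1-s)\bigr),\qquad
\psi_2(x)=\max_{0\le s<1}\bigl(sx+\tfrac12\log(1-s^2)\bigr),
\]
and both maxima are attained at some $s\le x$.
\item[(b)] For $j=1,2$, the function $u\mapsto\psi_j(\sqrt u)$ is increasing and concave, and $\psi_j(x)\asymp\min\{x,x^2\}$ for $x\ge0$. Also $\psi_1(x)\ge\psi_1(|x|)$ for $x>-1$.
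\item[(c)] For $0\le\xi\le1$ we have $\psi_j(\xi x)\ge\xi^2\psi_j(x)$ and $f_\sigma(\delta)\ge f_\sigma(\xi\delta)\ge\xi^2f_\sigma(\delta)$. Also $f_\sigma(\delta)\asymp\min\{1,\sigma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximizers in (a) are $x/(1+x)$ and $x/(1+w)$. The derivatives of the two functions in (b) are $1/(4(1+x))$ and $1/(2(1+w))$, where $x=\sqrt u$, and both decrease. The last claim in (b) is the inequality $\log\frac{1+y}{1-y}\ge2y$ for $0\le y<1$. The first claim in (c) follows from (b). For the second, rescale $x$ together with $\delta$ and use that $h(x)$ increases and $h(x)/x^2$ decreases. For the third, note that $x\ge\delta/2$ or $\delta-x\ge\delta/2$.
\end{proof}

It follows that $R$ changes by a factor $1+O(\eps)$ when $\delta$, $\tau$ or $\sigma$ does. Moreover, if $p\to0$ then
\begin{equation}\label{eq:Rsize}
\min\{n^2p^\Delta,\ n\sqrt{dp^\Delta}\}\lesssim R\ll n^2.
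\end{equation}

\subsection{Gram matrices}

Let $Y$ be the matrix with zero diagonal and $Y_{ij}=\sqrt d\langle x_i,x_j\rangle$ for $i\ne j$. Let $\M$ be the convex set of symmetric $n\times n$ matrices $M$ with zero diagonal such that $I+M/\sqrt d$ is positive definite. For $M\in\M$ with eigenvalues $\lambda_k$, define
\[
\Psi(M)=-\frac d2\log\det\Bigl(I+\frac M{\sqrt d}\Bigr)=d\sum_k\psi_1\Bigl(\frac{\lambda_k}{\sqrt d}\Bigr).
\]
The two expressions agree because $\tr M=0$. By Lemma~\ref{lem:psi}(b), the function $\psi_1(\sqrt u)$ is subadditive, and so
\begin{equation}\label{eq:frob}
\Psi(M)\ge d\,\psi_1\bigl(\|M\|_\Fr/\sqrt d\bigr).
\end{equation}

\begin{lemma}[Density]\label{lem:density}
Let $d\ge2n$. The entries $(Y_{ij})_{i<j}$ have a density $\rho$ supported on $\M$, given there by
\[
\rho(M)=c_d\,d^{-N/2}\exp\Bigl(-\Bigl(1-\frac{n+1}d\Bigr)\Psi(M)\Bigr),\qquad\text{where } c_d=\Bigl(\frac d{2\pi}\Bigr)^{N/2}e^{O(n^3/d)}.
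\]
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1.3]{Mui82}, the off-diagonal entries of the Gram matrix $C=(\langle x_i,x_j\rangle)$ have density $c_d(\det C)^{(d-n-1)/2}$ on the positive definite matrices with unit diagonal, where
\[
c_d=\pi^{-N/2}\prod_{j=0}^{n-1}\frac{\Gamma(d/2)}{\Gamma((d-j)/2)}.
\]
The $j$th factor is $(d/2)^{j/2}e^{O(j^2/d)}$. Now substitute $C=I+Y/\sqrt d$.
\end{proof}

Suppose that $\Lambda$ is symmetric and $I+\Lambda/\sqrt d$ is positive definite. Form an $n\times d$ matrix whose columns are independent $\mathcal N(0,I+\Lambda/\sqrt d)$ vectors, and let $x_1,\dots,x_n$ be its rows scaled to unit length. We write $\PP_\Lambda$ for the resulting law, so that $\PP_0=\PP$.

\begin{lemma}[Normal approximation]\label{lem:normal}
Suppose that all entries of $\Lambda$ are at most $d^{1/10}$ in absolute value. For every injective $\phi\colon V(H)\to[n]$ and every $\alpha$,
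\[
\PP_\Lambda\bigl(Y_{\phi(u)\phi(u')}\ge\alpha\text{ for all }uu'\in E(H)\bigr)=\prod_{uu'\in E(H)}\tail\bigl(\alpha-\Lambda_{\phi(u)\phi(u')}\bigr)+O(d^{-1/5}).
\]
\end{lemma}

\begin{proof}
Restrict to the $v$ rows in the image of $\phi$, and put $\Sigma=I+\Lambda/\sqrt d$. Before scaling, these rows form the matrix $\Sigma^{1/2}Z$, where $Z$ has independent standard Gaussian entries. Write $ZZ^\top/d=I+W/\sqrt d$. By Chebyshev's inequality, all entries of $W$ are at most $d^{1/10}$ in absolute value, except with probability $O(d^{-1/5})$. In that case
\[
\Sigma^{1/2}(ZZ^\top/d)\Sigma^{1/2}=I+(\Lambda+W)/\sqrt d+O(d^{-4/5}),
\]
and therefore $Y_{ij}=\Lambda_{ij}+W_{ij}+O(d^{-3/10})$ for $i\neq j$. The vector $(W_{ij})_{i<j}$ is a normalized sum of $d$ independent copies of a centered vector with identity covariance and finite third moment. By the multivariate Berry--Esseen theorem \cite{Ben03}, its law differs from the standard Gaussian law by $O(d^{-1/2})$ on every convex set. Finally, $\tail$ is Lipschitz.
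\end{proof}

Under \eqref{eq:range} we have $d^{-1/5}\ll p^{e(H)}$. Taking $\Lambda=0$, first for a single edge and then for $H$, gives
\begin{equation}\label{eq:basic}
\tail(\alpha)\sim p,\qquad\alpha^2\sim2\log(1/p),\qquad\E Z_H\sim p^{e(H)}.
\end{equation}

\subsection{The variational problem}

For $q\in[0,1]$ and $m\in\R$, let $\kappa(q,m)$ be the infimum of $D(\nu\|\mathcal N(m,1))$ over all laws $\nu$ on $\R$ that have mean $m$ and satisfy $\nu([\alpha,\infty))=q$. For $M\in\M$ and a symmetric matrix $Q$ with zero diagonal and entries in $[0,1]$, define
\[
J(Q,M)=\Psi(M)+\sum_{i<j}\kappa(Q_{ij},M_{ij}).
\]
One should think of $Q$ and $M$ as the means of the adjacency matrix and of $Y$, given a rare event. The first term is the price of moving the mean of $Y$. The second is the price of changing the laws of the entries around their means. Put
\[
\varphi(H,u)=\inf\{J(Q,M):t(H,Q)\ge u\}.
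\]

\begin{theorem}[Reduction to the variational problem]\label{thm:reduction}
Let $A$ be the adjacency matrix of $G_{n,p,d}$. If $n$ is large and $d\ge n^{1.9}$, then for every $u$,
\[
-\log\PP(t(H,A)\ge u)\ge\min\bigl\{n^2,\ \varphi\bigl(H,u-2e(H)n^{-0.35}\bigr)-O(n^{1.9})\bigr\}.
\]
\end{theorem}

\begin{theorem}[Solution to the variational problem]\label{thm:solution}
Fix a connected graph $H$ and $\delta>0$. Let $n,\alpha\to\infty$, let $d$ be arbitrary, and put $p=\tail(\alpha)$. Then
\[
\varphi\bigl(H,(1+\delta)p^{|E(H)|}\bigr)\ge(1-o(1))R(n,\delta).
\]
\end{theorem}

We only need these one-sided bounds, since the opposite bound on the probability is proved directly in Section~\ref{sec:plant}.

\subsection{Upper bound on the tail probability}

We now deduce from Theorems~\ref{thm:reduction} and~\ref{thm:solution} that, for each fixed $\delta>0$,
\begin{equation}\label{eq:upper}
-\log\PP\bigl(Z_H\ge(1+\delta)p^{e(H)}\bigr)\ge(1-o(1))R(n,\delta).
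\end{equation}
By \eqref{eq:basic} and the continuity of $R$ in $\delta$, this is one half of Theorems~\ref{thm:main} and~\ref{thm:edges}. We may pass to a subsequence on which $d\ge n^{1.9}$ holds always or never.

\emph{Case 1: $d\ge n^{1.9}$.} Here we use only \eqref{eq:basic} and $p^{e(H)}\ge n^{-1/50}$. By \eqref{eq:Rsize} we have $n^{1.94}\lesssim R\ll n^2$, and also $n^{-0.35}\ll p^{e(H)}$. So \eqref{eq:upper} follows from Theorem~\ref{thm:reduction}, and from Theorem~\ref{thm:solution} with $\delta-\eps$ in place of $\delta$.

\emph{Case 2: $d<n^{1.9}$.} Let $k=\lceil n/\lfloor d^{1/1.9}\rfloor\rceil$ and $m=\lfloor n/k\rfloor$. Then $km\sim n$ and $m\asymp d^{1/1.9}$. Moreover $d\ge m^{1.9}$ and $p^{e(H)}\ge m^{-1/50}$, so Case 1 applies to $G_{m,p,d}$. Since $mp^{\Delta/2}/\sqrt d\gtrsim d^{1/38-1/200}$, we have $\tau\to\infty$ (or $\sigma\to0$, if $H=K_2$) for both $m$ and $n$ vertices. In this regime $R$ is asymptotically linear in the number of vertices, so $kR(m,\delta)\sim R(n,\delta)$.

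Fix a graph $G$ on $[n]$ with $Z_H(G)\ge(1+\delta)p^{e(H)}$, and let $S$ be a uniformly random $m$-subset of $[n]$. Then $Z_H(G[S])$ has mean $Z_H(G)$. At most a $v^2/m$ fraction of the pairs of injective $v$-tuples in $S$ overlap, so its second moment is at most $Z_H(G)^2/(1-v^2/n)+v^2/m$. Its variance is therefore $O(1/m)=o(p^{2e(H)})$.

Call $S$ \emph{rich} if $Z_H(G[S])\ge(1+\delta-\eps)p^{e(H)}$. We have shown that $S$ is rich with probability $1-o(1)$. Among $k$ disjoint random $m$-sets, at least $(1-\eps)k$ are therefore rich with probability at least $1/2$. On the other hand, disjoint sets induce independent copies of $G_{m,p,d}$ in $G_{n,p,d}$. A union bound over the choice of the rich sets gives
\[
\tfrac12\,\PP\bigl(Z_H\ge(1+\delta)p^{e(H)}\bigr)\le2^k\exp\bigl(-(1-\eps-o(1))\,k\,R(m,\delta-\eps)\bigr).
\]
Since $R(m,\delta-\eps)\to\infty$, this proves \eqref{eq:upper}.

\section{Planting cliques and hubs}\label{sec:plant}

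In this section we assume \eqref{eq:range} and prove the other half of the two main theorems:
\begin{equation}\label{eq:lower}
-\log\PP(X_H\ge(1+\delta)\E X_H)\le(1+o(1))R.
\end{equation}

\subsection{Tilting the covariance}

\begin{lemma}\label{lem:tilt}
Suppose that $\Lambda/\sqrt d$ has at most two nonzero eigenvalues $\lambda_k>-1$. Put $K=\sum_k\psi_1(\lambda_k)$, and suppose that $dK\ge n$. If an event $\mathcal E$ satisfies $\PP_\Lambda(\mathcal E)\ge\min\{n,d\}^{-1/2}$, then $-\log\PP(\mathcal E)\le(1+o(1))dK$.
\end{lemma}

\begin{proof}
Let $\ell$ be the log-likelihood ratio of the tilted and untilted Gaussian matrices. Under $\PP_\Lambda$ it is distributed as $\frac12\sum_k\sum_{l\le d}(\lambda_kg_{kl}^2-\log(1+\lambda_k))$, where the $g_{kl}$ are independent standard Gaussians. So its mean is $dK$, and its variance is $\frac d2\sum_k\lambda_k^2\lesssim d(K+K^2)$ by Lemma~\ref{lem:psi}(b). Chebyshev's inequality gives
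\[
\PP_\Lambda(\ell>(1+\eps)dK)\lesssim\eps^{-2}/\min\{n,d\}=o(\PP_\Lambda(\mathcal E)).
\]
Hence $\PP(\mathcal E)\ge\frac12e^{-(1+\eps)dK}\PP_\Lambda(\mathcal E)$, and $-\log\PP_\Lambda(\mathcal E)\le\log n=o(dK)$.
\end{proof}

In each application below, $dK$ is at least a positive constant times the left side of \eqref{eq:Rsize}, so $dK\gg n$.

\subsection{Cliques and hubs}

Let $\Delta\ge2$, and put $\alpha'=(1+\eps)\alpha$ and $\delta'=\delta+3\eps$. Each of the following two choices of $\Lambda$ will have
\begin{equation}\label{eq:mean}
\E_\Lambda Z_H\ge(1+\delta'-o(1))p^{e(H)}.
\end{equation}
Since $Z_H\le1$, it then follows that $Z_H\ge(1+\delta+\eps)p^{e(H)}$ with $\PP_\Lambda$-probability at least $\eps p^{e(H)}$. By \eqref{eq:basic} and Lemma~\ref{lem:tilt}, the left side of \eqref{eq:lower} is then at most $(1+o(1))dK$.

\emph{The clique.} Let $H$ be regular. Take a set $S$ of $\lceil(\delta')^{1/v}np^{\Delta/2}\rceil$ vertices, and let $\Lambda=\alpha'\one_S\one_S^\top$. We apply Lemma~\ref{lem:normal}. Injective maps that avoid $S$ contribute $(1-o(1))p^{e(H)}$ to $\E_\Lambda Z_H$. Maps into $S$ form a fraction $(1+o(1))\delta'p^{e(H)}$ of all injective maps, and each gives a copy of $H$ with probability $1-o(1)$. This proves \eqref{eq:mean}. Here
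\[
K=\psi_1\bigl(\alpha'|S|/\sqrt d\bigr)=(1+O(\eps))\,\psi_1(\delta^{1/v}\tau).
\]

\emph{The hub.} Let $P_H(\theta')=1+\delta'$. Take a set $B$ of $\lceil\theta'np^\Delta\rceil$ vertices, with complement $L$, and let $a=\one_B/\sqrt{|B|}$ and $b=\one_L/\sqrt{|L|}$. Put $y=\alpha'\sqrt{|B||L|/d}$, define $w\ge 0$ by $w(1+w)=y^2$, and set
\[
\Lambda=\sqrt d\,\bigl(w(aa^\top+bb^\top)+y(ab^\top+ba^\top)\bigr).
\]
The nonzero eigenvalues of $\Lambda/\sqrt d$ are $w\pm y$, and $(1+w+y)(1+w-y)=1+w$. So $I+\Lambda/\sqrt d$ is positive definite, and
\[
K=w-\tfrac12\log(1+w)=\psi_2(y)=(1+O(\eps))\,\psi_2(\sqrt\theta\,\tau).
\]
The entries of $\Lambda$ are nonnegative and equal $\alpha'$ on $B\times L$. As $w\le y$, they are all $O(\alpha p^{-\Delta/2})$, so Lemma~\ref{lem:normal} applies.

Let $S$ be one of the sets in the definition of $P_H$. The injective maps that send exactly the vertices of $S$ into $B$ form a fraction $(1+o(1))(\theta'p^\Delta)^{|S|}$ of all injective maps. Each gives a copy of $H$ with probability at least $(1-o(1))p^{e(H)-\Delta|S|}$. Summing over $S$ proves \eqref{eq:mean}.

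Letting $\eps\to0$ proves \eqref{eq:lower} for $\Delta\ge2$.

\subsection{Edges}

Now let $H=K_2$. We first find the price of a uniform increase of the density.

\begin{lemma}\label{lem:diffuse}
Fix $x>0$. If $d\ge n^2p^{3/2}$, then $-\log\PP(X_H\ge(1+x)Np)\le(1+o(1))Np\,h(x)$.
\end{lemma}

\begin{proof}
Let $q=(1+x+\eps)p$. Reweight $\mathcal N(0,1)$ by one constant on $[\alpha,\infty)$ and by another on its complement, so that $[\alpha,\infty)$ has mass $q$. The resulting law $\nu$ is uniformly subgaussian and has mean $O(\alpha p)$. Let $M$ be a symmetric matrix with zero diagonal and with independent entries of law $\nu$ above the diagonal. Write $\pi$ for the joint density of these entries, and $\gamma$ for the standard Gaussian density on $\R^N$. With probability $1-o(1)$, the following two statements hold.

First, $(1+o(1))qN$ of the entries are at least $\alpha$. Consequently $\log(\pi/\gamma)(M)\sim Np\,h(x+\eps)$.

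Second, $\|M-\E M\|_\op\lesssim\sqrt n$, by the usual bound for symmetric matrices with independent subgaussian entries \cite[Section 4.4]{Ver18}. So $M$ has one eigenvalue that is $O(n\alpha p+\sqrt n)$, and the others are $O(\sqrt n)$. All of them are $o(\sqrt d)$. Hence $M\in\M$, and
\[
\Psi(M)=\tfrac14\|M\|_\Fr^2+O\Bigl(\frac{(n\alpha p)^3+n^{5/2}}{\sqrt d}\Bigr)=\tfrac14\|M\|_\Fr^2+o(n^2p).
\]
By Lemma~\ref{lem:density}, $\rho(M)\ge\gamma(M)e^{-o(n^2p)}$.

Integrating $\rho$ over the set where both statements hold, and letting $\eps\to0$, proves the lemma.
\end{proof}

Pass to a subsequence on which $\sigma\to\sigma_0\in[0,\infty]$. If $\sigma_0>0$, then $d\gg n^2p^{3/2}$. If $\sigma_0=\infty$, then $f_\sigma(\delta)=h(\delta)$ eventually, and Lemma~\ref{lem:diffuse} gives \eqref{eq:lower}.

Otherwise, let $x$ be a minimizer in the definition of $f_{\sigma_0}(\delta)$. In particular, $x=0$ if $\sigma_0=0$. In either case $h(x)+\sigma\sqrt{\delta-x}\sim f_\sigma(\delta)$. Put $z=(\delta-x+2\eps)/(1-\eps)$, and take a set $S$ of $\lceil n\sqrt{zp}\rceil$ vertices. Consider the following two events, which are independent.
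\begin{enumerate}
\item[(i)] The set $S$ spans at least $(1-\eps)\binom{|S|}2$ edges.
\item[(ii)] The complement of $S$ spans at least $1+x-\eps$ times its expected number of edges.
\end{enumerate}
Together they imply $X_H\ge(1+\delta)Np$ for large $n$.

Under $\PP_\Lambda$ with $\Lambda=(1+\eps)\alpha\one_S\one_S^\top$, event (i) has probability $1-o(1)$. By Lemma~\ref{lem:tilt} and the bound $\psi_1(u)\le u/2$, its probability under $\PP$ is at least $\exp(-(1+\eps+o(1))Np\,\sigma\sqrt z)$. If $x>0$, event (ii) has probability at least $\exp(-(1+o(1))Np\,h(x))$ by Lemma~\ref{lem:diffuse}. If $x=0$, it has probability at least $\eps p=e^{-o(R)}$, because the edge density is at most $1$ and has mean $p$. Multiplying and letting $\eps\to0$ proves \eqref{eq:lower}.

\section{Solution to the variational problem for subgraph counts}\label{sec:solve}

In this section and the next, $p=\tail(\alpha)\to0$. Since $\alpha^2\sim2\log(1/p)$, we may redefine
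\[
\tau=\alpha np^{\Delta/2}/\sqrt d,\qquad\sigma=\alpha\sqrt d/(n\sqrt p).
\]
Fix $Q$ and $M$ with $t(H,Q)\ge(1+\delta)p^{e(H)}$, and write $J=J(Q,M)$. We may assume that $J\le R$. For all $H$, including $K_2$, we have $R\lesssim d\min\{\tau,\tau^2\}$. So \eqref{eq:frob} and Lemma~\ref{lem:psi}(b) give
\begin{equation}\label{eq:Msmall}
\|M\|_\Fr^2\lesssim d\tau^2=\alpha^2n^2p^\Delta.
\end{equation}

\subsection{Preliminaries}

\begin{lemma}\label{lem:kappa}
For all $q$ and $m$ we have
\begin{enumerate}
\item[(a)] $\kappa(q,m)\ge I_{\tail(\alpha-m)}(q)$ and $\kappa(q,m)+m^2/2\ge I_p(q)$;
\item[(b)] $\kappa(q,m)+q\alpha m\ge q^2\alpha^2-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ have mean $m$ and give mass $q$ to $[\alpha,\infty)$. Then $D(\nu\|\mathcal N(0,1))=D(\nu\|\mathcal N(m,1))+m^2/2$. Both claims in (a) now follow from the data processing inequality, applied to the indicator of $[\alpha,\infty)$.

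Part (b) is clear if $m\ge\alpha$, so let $u=\alpha-m>0$, which forces $q<1$. The variational formula for relative entropy, with the test function $(y-m)^2/4$, gives $D(\nu\|\mathcal N(m,1))\ge\frac14\Var\nu-\frac12\log2$. Cantelli's inequality gives $\Var\nu\ge qu^2/(1-q)$. It remains to note that
\[
\frac{qu^2}{4(1-q)}+q\alpha(\alpha-u)-q^2\alpha^2=q\Bigl(\frac u{2\sqrt{1-q}}-\alpha\sqrt{1-q}\Bigr)^2\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dual}
Let $S$ be symmetric with zero diagonal, and let $I-S$ be positive definite. Then
\[
\Psi(M)-\frac{\sqrt d}2\langle S,M\rangle\ge\frac d2\log\det(I-S).
\]
\end{lemma}

\begin{proof}
The matrix $P=(I-S)(I+M/\sqrt d)$ has positive eigenvalues, so $\tr P-n\ge\log\det P$. Here $\tr P-n=-\langle S,M\rangle/\sqrt d$. Multiply by $d/2$.
\end{proof}

\begin{theorem}[Generalized H\"older inequality \cite{Fin92}]\label{thm:finner}
Let $f_1,\dots,f_k$ be nonnegative functions on a product probability space. Suppose that each coordinate is an argument of at most $\Delta$ of them. Then $\int\prod_if_i\le\prod_i(\int f_i^\Delta)^{1/\Delta}$.
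\end{theorem}

From here to the end of the section, $\Delta\ge2$. By Lemma~\ref{lem:kappa}(a), the bound $J\le R$, and \eqref{eq:Msmall},
\begin{equation}\label{eq:entropy}
\sum_{i<j}I_p(Q_{ij})\lesssim n^2p^\Delta\log(1/p).
\end{equation}
Let $q_0=(\log(1/p))^{-1/4}$, and define, entrywise,
\[
U=Q\,\one_{Q>q_0},\qquad W=\max\{Q-p,0\}\,\one_{Q\le q_0}.
\]
Then $Q\le p+W+U$. For $q\ge p$ we have $I_p(q)\ge p\,h(q/p-1)$. This gives $I_p(q)\gtrsim q\log(1/p)$ for $q>q_0$. Since $h(x)/x^2$ decreases, it also gives $I_p(p+u)\gtrsim u^2\log(1/p)/q_0$ for $0\le u\le q_0$. So \eqref{eq:entropy} implies
\begin{equation}\label{eq:mass}
\int U\lesssim p^\Delta,\qquad\int W^2=o(p^\Delta).
\end{equation}

\subsection{Separating the clique from the hub}

\begin{lemma}\label{lem:structure}
There are pairwise disjoint sets $B,L,C\subseteq[n]$ with the following property. If
\[
\eta_1=p^{-\Delta}\int_{C\times C}U^2\qquad\text{and}\qquad\eta_2=p^{-\Delta}\int_{B\times L}U^2,
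\]
then
\[
t(H,Q)\le\bigl(P_H(\eta_2)+\eta_1^{v/2}\,\one_{H\text{ regular}}+O(\eps^{1/\Delta})+o(1)\bigr)p^{e(H)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: thresholds.} Let $\deg(x)=\int U(x,y)\,\mathrm dy$. Put $b_0=\eps$ and $b_{j+1}=b_j^{\Delta+1}$. The sets $\{x:b_{j+1}<\deg(x)\le b_j\}$ with $0\le j<\lceil1/\eps\rceil$ are disjoint. By \eqref{eq:mass}, one of them, say $D$, satisfies $\int_D\deg\lesssim\eps p^\Delta$. Let $b$ be the corresponding $b_j$. Then $b\le\eps$, and $b$ is bounded below in terms of $\eps$. For small $p$, the remaining vertices are partitioned into
\[
B=\{\deg>b\},\qquad C=\{p^\Delta/b^2<\deg\le b^{\Delta+1}\},\qquad L=\{\deg\le p^\Delta/b^2\}.
\]
Note that $|B|/n\lesssim p^\Delta/b=o(1)$.

Let $U_3$ be the restriction of $U$ to the pairs $(x,y)$ that meet $D$ or have $\deg(x)\deg(y)>p^\Delta/b$. By Markov's inequality,
\[
\int U_3\le2\int_D\deg+\frac b{p^\Delta}\Bigl(\int U\Bigr)^2\lesssim\eps p^\Delta.
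\]
These pairs include all pairs between $B$ and $B\cup C$. So we can write $U-U_3=U_1+U_2+U_4$, where $U_1$ is supported on pairs inside $C$, $U_2$ on pairs between $B$ and $L$, and $U_4$ on pairs between $L$ and $L\cup C$.

Expand $t(H,p+W+U_1+U_2+U_3+U_4)$. A term is given by a subgraph $F\subseteq H$ without isolated vertices, together with a label $W,U_1,U_2,U_3$ or $U_4$ on each edge of $F$. Its value is $p^{e(H)-e(F)}$ times the integral of the product of the labels. We call a term \emph{negligible} if this integral is $(O(\eps^{1/\Delta})+o(1))p^{e(F)}$. Every label $f$ has $\int f^\Delta\le\int f^2\lesssim p^\Delta$. By Theorem~\ref{thm:finner}, all terms that use $W$ or $U_3$ are therefore negligible. In the remaining terms, all labels are at most $U$.

\emph{Step 2: a bound at one edge.} Put $r(x)=\max\{\deg(x),p^\Delta\}^{1/\Delta}/p\ge1$. Take an edge $uu'$ of $F$ whose ends have degrees $k$ and $k'$ in $F$. Fix the values $x$ and $y$ of the variables at $u$ and $u'$. By Theorem~\ref{thm:finner}, the integral of the other labels over the other variables is at most
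\[
\deg(x)^{(k-1)/\Delta}\deg(y)^{(k'-1)/\Delta}\Bigl(\int U\Bigr)^{(e(F)-k-k'+1)/\Delta}\lesssim p^{e(F)-1}r(x)^{k-1}r(y)^{k'-1}.
\]
Now integrate over $x$ and $y$. The whole integral is
\begin{equation}\label{eq:local}
\lesssim p^{e(F)}\cdot\max_{x,y}\ p^{\Delta-1}r(x)^{k-1}r(y)^{k'-1},
\end{equation}
where the maximum is over the support of the label of $uu'$.

Suppose that $uu'$ has label $U_4$. One of $r(x)$ and $r(y)$ is at most $b^{-2/\Delta}$, and the other is at most $b^{(\Delta+1)/\Delta}/p$. So the maximum in \eqref{eq:local} is at most that of $(p\,r(x)r(y))^{\Delta-1}$, which is at most $b^{(\Delta-1)^2/\Delta}\le\eps^{1/\Delta}$. The term is negligible.

Suppose that $uu'$ has label $U_1$ and that $k<\Delta$. On the support of $U_1$ we have $p\,r(x)r(y)\le b^{-1/\Delta}$ and $p\,r(y)\le b^{(\Delta+1)/\Delta}$. So the maximum in \eqref{eq:local} is at most that of $(p\,r(x)r(y))^{\Delta-2}\cdot p\,r(y)$, which is at most $b^{3/\Delta}$. This term is negligible too.

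\emph{Step 3: the main terms.} The terms that are left use only $U_1$ and $U_2$, and both ends of every edge labelled $U_1$ have degree $\Delta$ in $F$. As $C$ is disjoint from $B\cup L$, a nonzero term has a single label on each component of $F$. So if $U_1$ is used, then $F$ has a $\Delta$-regular component. Since $H$ is connected, this means that $H$ is regular and the term is $t(H,U_1)$. By Theorem~\ref{thm:finner}, it is at most $(\eta_1p^\Delta)^{v/2}=\eta_1^{v/2}p^{e(H)}$.

Now suppose that all labels are $U_2$. Split the integral according to the set $S$ of vertices of $F$ that are mapped into $B$. We may assume that every edge of $F$ has exactly one end in $S$. If some $u\in S$ has degree less than $\Delta$ in $F$, we include $\one_B(y_u)$ as an extra function in Theorem~\ref{thm:finner}. This gains a factor $(|B|/n)^{1/\Delta}=o(1)$, so the contribution is negligible. Otherwise $S$ is one of the sets in the definition of $P_H$, and $F$ consists of the edges of $H$ that meet $S$. By Theorem~\ref{thm:finner}, the contribution is then at most $p^{e(H)-\Delta|S|}(\eta_2p^\Delta)^{|S|}$. The sum over $S$ is $P_H(\eta_2)p^{e(H)}$.
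\end{proof}

\subsection{Lower bound for the variational problem}

\begin{lemma}\label{lem:cost}
In the notation of Lemma~\ref{lem:structure}, $J\ge(1-o(1))\,d\,\bigl(\psi_1(\tau\sqrt{\eta_1})+\psi_2(\tau\sqrt{\eta_2})\bigr)$.
\end{lemma}

\begin{proof}
Put $y_j=\tau\sqrt{\eta_j}$ and $\xi=1-1/(2q_0^2\alpha^2)=1-o(1)$. Let $s_j\le\xi y_j$ be the maximizer for $\psi_j(\xi y_j)$ in Lemma~\ref{lem:psi}(a). Let $\beta_j=s_j/y_j\in[0,1]$, with $\beta_j=0$ if $y_j=0$. Let $T$ be the symmetric matrix that equals $\beta_1U$ on $C\times C$, equals $\beta_2U$ on pairs between $B$ and $L$, and vanishes elsewhere.

If $T_{ij}=\beta Q_{ij}\ne0$, where $\beta\in\{\beta_1,\beta_2\}$, then $Q_{ij}>q_0$. By Lemma~\ref{lem:kappa}(b),
\[
\kappa(Q_{ij},M_{ij})\ge\beta\,\kappa(Q_{ij},M_{ij})\ge\xi\beta\alpha^2Q_{ij}^2-\alpha T_{ij}M_{ij}.
\]
Sum this over $i<j$ and put $S=\alpha T/\sqrt d$. Since $\alpha^2n^2p^\Delta=d\tau^2$, we obtain
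\begin{equation}\label{eq:Jlower}
J\ge\xi d\bigl(\tfrac12s_1y_1+s_2y_2\bigr)+\Psi(M)-\frac{\sqrt d}2\langle S,M\rangle.
\end{equation}

The matrix $S$ is the direct sum of a block $S_1$ on $C$, a block $S_2$ on $B\cup L$, and a zero block. The eigenvalues $\mu_k$ of $S_1$ satisfy $\sum_k\mu_k=0$ and $\sum_k\mu_k^2=s_1^2<1$. Hence
\[
\log\det(I-S_1)=-\sum_{l\ge2}\frac1l\sum_k\mu_k^l\ge-\sum_{l\ge2}\frac{s_1^l}l=s_1+\log(1-s_1).
\]
The block $S_2$ is bipartite, so its nonzero eigenvalues come in pairs $\pm\omega_k$, with $\sum_k\omega_k^2=s_2^2<1$. Hence
\[
\log\det(I-S_2)=\sum_k\log(1-\omega_k^2)\ge\log(1-s_2^2).
\]
In particular, $I-S$ is positive definite. By Lemma~\ref{lem:dual}, \eqref{eq:Jlower}, and the choice of $s_1$ and $s_2$, we get $J\ge d(\psi_1(\xi y_1)+\psi_2(\xi y_2))$. Now apply Lemma~\ref{lem:psi}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solution} for $\Delta\ge2$]
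For $u\ge0$ define
\[
g_1(u)=\psi_1(\tau u^{1/v}),\qquad g_2(u)=\psi_2\Bigl(\tau\sqrt{P_H^{-1}(1+u)}\Bigr).
\]
The functions $u^{2/v}$ and $P_H^{-1}(1+u)$ are increasing and concave. By Lemma~\ref{lem:psi}(b), so are $g_1$ and $g_2$. Both vanish at $0$, and hence $g_j(u)\ge\min\{1,u/\delta\}\,g_j(\delta)$.

Put $u_1=\eta_1^{v/2}\one_{H\text{ regular}}$ and $u_2=P_H(\eta_2)-1$. Lemma~\ref{lem:structure} gives $u_1+u_2\ge\delta-O(\eps^{1/\Delta})-o(1)$. Recall that $R=d\min\{g_1(\delta),g_2(\delta)\}$ if $H$ is regular, and that $R=d\,g_2(\delta)$ otherwise. By Lemma~\ref{lem:cost},
\[
J\ge(1-o(1))\,d\,\bigl(g_1(u_1)+g_2(u_2)\bigr)\ge\bigl(1-O(\eps^{1/\Delta})-o(1)\bigr)R.
\]
Let $\eps\to0$.
\end{proof}

\section{Solution to the variational problem for edges}\label{sec:edge}

\subsection{Proof of Theorem~\ref{thm:solution} for $H=K_2$}

We have $\sum_{i<j}Q_{ij}\ge(1+\delta)Np$, and we may assume that $J\le R\lesssim Np$. Call a pair $ij$ \emph{high} if $M_{ij}\ge(1-\eps)\alpha$, and \emph{low} otherwise. Let $zNp$ be the number of high pairs.

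For a low pair, put $p_{ij}=\tail(\alpha-M_{ij})\le\tail(\eps\alpha)\le e^{-\eps^2\alpha^2/2}$. By \eqref{eq:Msmall}, only $O(\eps^{-2}\alpha^4Np)$ pairs have $M_{ij}>\eps/\alpha$. All other pairs have $p_{ij}\le\tail(\alpha-\eps/\alpha)\sim e^\eps p$. So for large $n$,
\[
\sum_{\text{low}}p_{ij}\le a:=e^{2\eps}Np.
\]
Let $x\ge0$ be the least number such that $\sum_{\text{low}}Q_{ij}\le(1+x)a$. By Lemma~\ref{lem:kappa}(a) and the variational formula for relative entropy, $\kappa(Q_{ij},M_{ij})\ge\lambda Q_{ij}-(e^\lambda-1)p_{ij}$ for all $\lambda\ge0$. Taking $\lambda=\log(1+x)$ gives
\begin{equation}\label{eq:low}
\sum_{\text{low}}\kappa(Q_{ij},M_{ij})\ge a\,h(x)\ge Np\,h(x).
\end{equation}
If $x\ge\delta$, we are done. Otherwise, the inequality $1+\delta\le z+(1+x)e^{2\eps}$ shows that $x+z\ge\delta-O(\eps)$.

Suppose that $z\ge\eps$, and put $u=\|M\|_\Fr/\sqrt d\ge(1-\eps)\alpha\sqrt{2zNp/d}$. If $u$ were bounded along a subsequence, then \eqref{eq:frob} would make $\Psi(M)$ at least a positive constant times $du^2\gg Np$. This would contradict $J\lesssim Np$. So $u\to\infty$, and
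\begin{equation}\label{eq:high}
\Psi(M)\ge d\,\psi_1(u)=(1-o(1))\,du/2\ge(1-2\eps)Np\,\sigma\sqrt z.
\end{equation}

Let $z'=z$ if $z\ge\eps$, and $z'=0$ otherwise. In both cases $x+z'\ge\delta-O(\eps)$. By \eqref{eq:low}, \eqref{eq:high} and Lemma~\ref{lem:psi}(c),
\[
J\ge(1-2\eps)Np\,\bigl(h(x)+\sigma\sqrt{z'}\bigr)\ge(1-2\eps)Np\,f_\sigma(x+z')\ge(1-O(\eps))Np\,f_\sigma(\delta).
\]
Letting $\eps\to0$ completes the proof. \qed

\subsection{Smaller densities and dimensions}

We have not tried to optimize the exponent in \eqref{eq:range}. We do expect that some relation between $p$ and $d$ is needed, although we do not prove this. When $d\lesssim p^{-\Delta}\log(1/p)$, the hub of Section~\ref{sec:plant} changes the lengths of the Gaussian vectors in $B$ by at least a constant factor, and the scaling to the sphere can no longer be ignored. For irregular $H$, the rate may then have a different order. It would be interesting to find it, and to connect Theorems~\ref{thm:main} and~\ref{thm:edges} with the fixed-dimensional picture of \cite{CH20}.

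\appendix

\section{Large deviations for Gram matrices}\label{app}

Here we prove Theorem~\ref{thm:reduction}. Throughout, $n$ is large and $d\ge n^{1.9}$.

\subsection{Truncation, covering and convexity}

\begin{lemma}\label{lem:trunc}
We have $\PP(\Psi(Y)>9n^2)\le e^{-2n^2}$. Moreover, if $\Psi(Y)\le9n^2$, then $\|Y\|_\Fr\le F:=C_0n^{1.05}$, where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $d'=\lceil d/2\rceil$ and $C=I+Y/\sqrt d$, so that $\det C\le1$. By the density formula in the proof of Lemma~\ref{lem:density}, in dimensions $d$ and $d'$,
\[
\E e^{\Psi(Y)/3}=\E(\det C)^{-d/6}\le\E(\det C)^{-(d-d')/2}=c_d/c_{d'}\le2^{N/2}e^{O(n^3/d)}\le e^{n^2}.
\]
Markov's inequality gives the first claim. If $\Psi(Y)\le9n^2$, then \eqref{eq:frob} gives $\|Y\|_\Fr\lesssim n+n^2/\sqrt d$.
\end{proof}

\begin{lemma}\label{lem:cover}
The symmetric $n\times n$ matrices with Frobenius norm at most $F$ can be covered by $\exp(O(n^{1.8}\log n))$ operator norm balls of radius $n^{0.65}$.
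\end{lemma}

\begin{proof}
Such a matrix has at most $4F^2/n^{1.3}=O(n^{0.8})$ eigenvalues larger than $n^{0.65}/2$ in absolute value. Remove the other terms from its spectral decomposition. Then round the remaining eigenvalues, and the coordinates of their unit eigenvectors, to multiples of $n^{-5}$. The total error in operator norm is at most $n^{0.65}/2+o(1)$. The result is described by $O(n^{1.8})$ numbers, each taking $n^{O(1)}$ values.
\end{proof}

The next lemma says that $\Psi$ has almost the curvature of the Gaussian potential in directions of small operator norm, even if $M$ has large eigenvalues.

\begin{lemma}\label{lem:convex}
Let $M$ and $M+E$ lie in $\M$ and have Frobenius norm at most $F$. If $\|E\|_\op\le2n^{0.65}$, then
\[
\Psi(M+E)\ge\Psi(M)+\langle\nabla\Psi(M),E\rangle+\tfrac14\|E\|_\Fr^2-O(n^{1.9}).
\]
\end{lemma}

\begin{proof}
Let $g(s)=\Psi(M+sE)$ for $0\le s\le1$. In an orthonormal eigenbasis of $M+sE$, with eigenvalues $\lambda_k$,
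\[
g''(s)=\frac12\sum_{k,l}\frac{E_{kl}^2}{(1+\lambda_k/\sqrt d)(1+\lambda_l/\sqrt d)}.
\]
All the denominators are positive. At most $F^2/n^{1.5}=O(n^{0.6})$ of the $\lambda_k$ exceed $n^{0.75}$. Each of the corresponding rows and columns of $E$ has squared length at most $\|E\|_\op^2$, so together they contribute $O(n^{1.9})$ to $\|E\|_\Fr^2$. For all other pairs $k,l$, the denominator is at most $(1+n^{-0.2})^2$. Since $n^{-0.2}\|E\|_\Fr^2=O(n^{1.9})$, we get $g''(s)\ge\frac12\|E\|_\Fr^2-O(n^{1.9})$. Now apply Taylor's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

Let $\mathcal E$ be the event that $t(H,A)\ge u$. We may assume that $\PP(\mathcal E)\ge e^{-n^2}$. By Lemma~\ref{lem:trunc}, the part of $\mathcal E$ on which $\Psi(Y)\le9n^2$ has probability at least $\PP(\mathcal E)/2$. On this part, both $Y$ and $A$ have Frobenius norm at most $F$. By Lemma~\ref{lem:cover}, it contains an event $\mathcal E'$ on which each of $Y$ and $A$ is confined to one operator norm ball of radius $n^{0.65}$, and for which
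\begin{equation}\label{eq:cell}
-\log\PP(\mathcal E')\le-\log\PP(\mathcal E)+O(n^{1.8}\log n).
\end{equation}

Let $\nu$ be the law of $(Y_{ij})_{i<j}$ given $\mathcal E'$, with marginals $\nu_{ij}$. Put $M=\E_\nu Y$ and $Q=\E_\nu A$. Then $\nu_{ij}$ has mean $M_{ij}$ and gives mass $Q_{ij}$ to $[\alpha,\infty)$. By convexity, $M\in\M$ and $\|M\|_\Fr\le F$, and on $\mathcal E'$ we have
\[
\|Y-M\|_\op\le2n^{0.65},\qquad\|A-Q\|_\op\le2n^{0.65}.
\]

First we check the constraint. Take an outcome $A$ in $\mathcal E'$, and replace $A$ by $Q$ in $t(H,A)$ one edge of $H$ at a time. After fixing the variables at all other vertices, each difference has the form $\int(A-Q)(x,y)f(x)g(y)$ with $0\le f,g\le1$. This is at most $\|A-Q\|_\op/n$ in absolute value. Hence
\begin{equation}\label{eq:constraint}
t(H,Q)\ge u-2e(H)n^{-0.35}.
\end{equation}

Next we bound the cost. Write $\ent$ for differential entropy. It is finite for $\nu$ and its marginals, since they have bounded densities and bounded supports. The density of $\nu$ is $\rho\one_{\mathcal E'}/\PP(\mathcal E')$. By Lemma~\ref{lem:density} and the bound $\Psi(Y)\le9n^2$,
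\[
-\log\PP(\mathcal E')=-\ent(\nu)-\E_\nu\log\rho(Y)=-\ent(\nu)+\E_\nu\Psi(Y)+\frac N2\log(2\pi)+O(n^3/d).
\]
Entropy is subadditive, so $\ent(\nu)\le\sum_{i<j}\ent(\nu_{ij})$. Apply Lemma~\ref{lem:convex} with $E=Y-M$ and take expectations. The linear term vanishes, and we obtain
\[
\E_\nu\Psi(Y)\ge\Psi(M)+\frac12\sum_{i<j}\Var\nu_{ij}-O(n^{1.9}).
\]
Finally,
\[
-\ent(\nu_{ij})+\tfrac12\Var\nu_{ij}+\tfrac12\log(2\pi)=D(\nu_{ij}\|\mathcal N(M_{ij},1))\ge\kappa(Q_{ij},M_{ij}).
\]
Together these give $-\log\PP(\mathcal E')\ge J(Q,M)-O(n^{1.9})$. In view of \eqref{eq:cell} and \eqref{eq:constraint}, this proves the theorem. \qed

\end{document}
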